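\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\calP}{{\mathcal{P}}}
\newcommand{\calPoneN}{{\mathcal{P}}_{\frac{1}{N}}}

\begin{document}

\begin{center}
\begin{LARGE}
Sparse optimizers in symmetric multi-marginal \\
optimal transport: \\
a proof without extreme points \\
\end{LARGE}
\vspace{0.3in}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract.} We give a short proof of the theorem of Friesecke and V\"ogler that the symmetric $N$-marginal Kantorovich problem on $\ell$ sites is always solved by an average of $\ell$ symmetrized Dirac measures, together with their reduced problem for pairwise costs. The cost may be nonsymmetric and may take the value $+\infty$.

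The proof consists of a single reweighting of an optimal plan. It uses neither convex geometry nor the theory of linear programming. It also shows that $N-1$ maps, the same number as in the Monge ansatz, suffice to determine an optimal plan.

\section{Introduction} \label{sec:Intro}
This note is concerned with the Kantorovich problem
\be \label{kant}
   \mbox{Minimize } C[\gamma] = \int_{X^N} c_N \, d\gamma \;\mbox{ over }\gamma\in\calP_{sym}(X^N) \mbox{ subject to }\gamma\mapsto\lambda_*
\ee
on a set $X=\{a_1,...,a_\ell\}$ of $\ell$ sites. The data are an integer $N\ge 2$, a cost $c_N : X^N\to\R\cup\{+\infty\}$, and an element $\lambda_*$ of the set $\calP(X)$ of probability measures on $X$. We write $\calP_{sym}(X^N)$ for the probability measures on $X^N$ which are invariant under permuting the coordinates, and $\gamma\mapsto\lambda_*$ if all $N$ one-point marginals of $\gamma$ equal $\lambda_*$. The competitors in \eqref{kant} will be called {\it admissible plans}. Measures are identified with their vectors of point masses, so that $\calP(X)\subset\R^\ell$, and $0\cdot\infty=0$ throughout.

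The motivating example is the Coulomb cost $\sum_{i<j}|x_i-x_j|^{-1}$, which describes strongly correlated electrons in density functional theory \cite{BDG12, CFK13}. There $N$ counts the electrons and is typically large. One would therefore like to replace general plans by Monge plans, which are described by $N-1$ maps from $X$ to $X$. For $N\ge 3$ this can miss the optimum, even for three sites and uniform marginal \cite{Fr18}.

Friesecke and V\"ogler found an ansatz which never misses it. To state it, let $S$ be the symmetrization operator, i.e. the linear map on measures given by
$$
   S\delta_x = \frac{1}{N!}\sum_{\sigma} \delta_{(x_{\sigma(1)},...,x_{\sigma(N)})} \qquad (x\in X^N),
$$
where $\sigma$ runs over the permutations of $\{1,...,N\}$.

\begin{definition}[SAE states, \cite{FV18}] \label{D:SAE}
A sparse average of extremal states, or SAE state, with marginal $\lambda_*$ is a measure
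\be \label{SAE}
   \gamma = \sum_{\nu=1}^\ell \alpha^{(\nu)} S\delta_{(T_1(a_\nu),...,T_N(a_\nu))}
\ee
built from maps $T_1,...,T_N : X\to X$ and weights $\alpha^{(\nu)}\ge 0$ such that
\be \label{SAEconstraint}
   \sum_{\nu=1}^\ell \alpha^{(\nu)}\lambda^{(\nu)}=\lambda_*, \quad\mbox{where }\; \lambda^{(\nu)}=\frac1N\sum_{k=1}^N\delta_{T_k(a_\nu)}.
\ee
\end{definition}

Their main theorem \cite[Theorem 5.1]{FV18} says that \eqref{kant} has a minimizer of this form, and that for pairwise costs it reduces to an explicit problem on $X\times X$. Our aim is a simpler proof of the full statement, which appears below as Theorem \ref{T:main}.

The original proof classifies the extreme points of the symmetric measures and of their two-point marginals. It then shows, by repeated elimination, that the extreme points of the constrained problem are sparse. The shortest earlier route known to us is that of V\"ogler \cite[Section 2]{Vo19} and Friesecke, Schulz and V\"ogler \cite[Sections 3--4]{FSV21}. It identifies the admissible plans with a polytope in standard form and quotes two facts from linear programming: some vertex is optimal, and a vertex has at most $\ell$ nonzero entries. Friesecke and Penka \cite{FP22} obtain the nonsymmetric analogue from Dubins' theorem. In these later arguments the work lies in the quoted results. The textbook proof of the linear programming facts (see \cite[Section 4.2]{MG07}) orients a null vector according to the cost and finds a step length by a ratio test. Infinite costs must be removed beforehand, and the case of an infinite minimum must be treated separately.

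Our argument runs as follows. Write an optimal plan with as few symmetrized Dirac measures as possible. If there are more than $\ell$, the marginals of the terms satisfy a linear relation, whose coefficients $t_\nu$ we divide by one of largest modulus. Multiplying the terms by $1+t_\nu$, or by $1-t_\nu$, gives two admissible plans with the original one as their midpoint. So both are optimal, and the second has fewer terms.

The gain comes from the fact that {\it both} plans are optimal. No direction has to be chosen, the normalization of $t$ takes the place of the ratio test, and the same lines cover infinite costs. Nor do we need extreme points, or a one-to-one parametrization of the plans. The only outside facts used are that a lower semicontinuous function attains its minimum on a nonempty compact set, and that $\R^\ell$ contains at most $\ell$ linearly independent vectors.

The ingredients are classical, and we claim only their economical combination. Shortening a convex combination by a linear relation is the idea behind Carath\'eodory's theorem, and is also the core of \cite[Lemma 5.1]{FV18}. Choosing a representation with the fewest terms is a standard device in that context. Perturbations $(1\pm t)\gamma$ with $|t|\le 1$ are familiar from the work of Douglas \cite{Do64} and Lindenstrauss \cite{Li65} on extremal measures. The formulae of Section \ref{sec:dirac} appear in \cite{FV18}, and are derived here from scratch.

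Sections \ref{sec:dirac} and \ref{sec:short} contain the complete proof. Section \ref{sec:Monge} adds a sharpening which we have not seen in the literature.

\section{Averages of symmetrized Dirac measures} \label{sec:dirac}
For a configuration $x\in X^N$ let $\lambda_x=\frac1N\sum_{k=1}^N\delta_{x_k}$ be its empirical measure. The $\lambda_x$ make up the set $\calPoneN(X)$ of probability measures whose point masses are multiples of $\frac1N$: given such a $\lambda$, list each site $a_i$ exactly $N\lambda_i$ times. Since $\lambda_x$ determines $x$ up to order, it determines $S\delta_x$.

\begin{lemma}[Marginals and pairwise costs] \label{L:dirac} \mbox{}\\[1mm]
a) The admissible plans are exactly the finite sums
\be \label{sum}
   \gamma=\sum_{\nu=1}^m \alpha^{(\nu)} S\delta_{x^{(\nu)}} \quad\mbox{with}\quad
   x^{(\nu)}\in X^N, \;\; \alpha^{(\nu)}\ge 0, \;\; \sum_{\nu=1}^m\alpha^{(\nu)}\lambda_{x^{(\nu)}}=\lambda_*.
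\ee
b) Suppose that the cost is pairwise, i.e.
\be \label{pair}
   c_N(x)=\sum_{1\le i<j\le N}c(x_i,x_j) \quad\mbox{for some } c : X^2\to\R\cup\{+\infty\}.
\ee
Then $C[S\delta_x]=E(\lambda_x)$, where for $\lambda\in\calPoneN(X)$
\be \label{E}
   E(\lambda)=\int_{X^2} c \; d\Bigl(\tfrac{N^2}{2}\,\lambda\otimes\lambda-\tfrac N2\sum_{i=1}^\ell\lambda_i\,\delta_{(a_i,a_i)}\Bigr),
\ee
and the measure in brackets is nonnegative.
\end{lemma}

\noindent
{\bf Proof.} a) For a uniformly random permutation $\sigma$, each $\sigma(i)$ is uniform on $\{1,...,N\}$. Hence all marginals of $S\delta_x$ equal $\lambda_x$. A sum \eqref{sum} is therefore symmetric and nonnegative with marginals $\lambda_*$, and so has mass $1$. Conversely, an admissible plan satisfies $\gamma=S\gamma=\sum_x\gamma(\{x\})S\delta_x$, and taking marginals gives the constraint in \eqref{sum}.

b) Each of the $N(N-1)/2$ pairs $(\sigma(i),\sigma(j))$, $i<j$, is uniform on the $N(N-1)$ pairs $(k,n)$ with $k\neq n$. So $C[S\delta_x]$ is the integral of $c$ against
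$$
   \tfrac12\sum_{k\neq n}\delta_{(x_k,x_n)}=\tfrac12\sum_{k,n}\delta_{(x_k,x_n)}-\tfrac12\sum_k\delta_{(x_k,x_k)},
$$
which is the measure in \eqref{E} for $\lambda=\lambda_x$. \qed

\medskip
If $c$ is finite on the diagonal, we may split the integral and obtain
$$
   E(\lambda)=\tfrac{N^2}{2}\int_{X^2}c(y,z)\,d\lambda(y)\,d\lambda(z)-\tfrac N2\int_X c(y,y)\,d\lambda(y),
$$
the expression printed in \cite{FV18}. Otherwise, as for the Coulomb cost, this expression may read $\infty-\infty$, and \eqref{E} is its meaning.

\section{Optimal averages with fewest terms} \label{sec:short}
The sums \eqref{sum} with $m\le\ell$ are precisely the SAE states: add terms of weight zero until $m=\ell$, and put $T_k(a_\nu)=x^{(\nu)}_k$. So it remains to bound $m$.

\begin{lemma}[Independence] \label{L:key}
Problem \eqref{kant} has a minimizer of the form \eqref{sum} in which $\lambda_{x^{(1)}},...,\lambda_{x^{(m)}}\in\R^\ell$ are linearly independent. In particular, $m\le\ell$.
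\end{lemma}

\noindent
{\bf Proof.} Minimizers exist, since $C$ is lower semicontinuous and the admissible plans form a compact set containing $\lambda_*^{\otimes N}$. Among all sums \eqref{sum} which are minimizers take one, $\gamma$, with $m$ least. Its weights are positive. So if the $\lambda_{x^{(\nu)}}$ were dependent, there would be a nontrivial relation
$$
   \sum_{\nu=1}^m t_\nu\,\alpha^{(\nu)}\lambda_{x^{(\nu)}}=0.
$$
Dividing by a $t_\nu$ of largest modulus and relabelling, we get $t_1=1$ and $|t_\nu|\le 1$ for all $\nu$. Then
$$
   \gamma_\pm=\sum_{\nu=1}^m(1\pm t_\nu)\,\alpha^{(\nu)}S\delta_{x^{(\nu)}}
$$
are again of the form \eqref{sum}. Neither costs less than $\gamma$, and $C[\gamma_+]+C[\gamma_-]=2C[\gamma]$ in $\R\cup\{+\infty\}$, so both are minimizers. But the first term of $\gamma_-$ vanishes, contradicting the choice of $m$. \qed

\begin{theorem}[Sufficiency of SAE states; Friesecke and V\"ogler] \label{T:main} \mbox{}\\[1mm]
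Let $N\ge 2$, the finite set $X$, the cost $c_N : X^N\to\R\cup\{+\infty\}$ and the marginal $\lambda_*\in\calP(X)$ be arbitrary. \\[1mm]
a) Some SAE state minimizes \eqref{kant}. If $c_N$ is symmetric, this state also minimizes $C$ among all probability measures on $X^N$, symmetric or not, with marginals $\lambda_*$. \\[1mm]
b) If $c_N$ has the pairwise form \eqref{pair}, then \eqref{kant} has the same minimum value as the reduced problem
\be \label{red}
\begin{array}{l}
   \mbox{Minimize }\; \sum\limits_{\nu=1}^\ell\alpha^{(\nu)}E(\lambda^{(\nu)}) \;\mbox{ over }\alpha^{(\nu)}\ge 0, \;\lambda^{(\nu)}\in\calPoneN(X) \\[3mm]
   \mbox{subject to }\; \sum\limits_{\nu=1}^\ell\alpha^{(\nu)}\lambda^{(\nu)}=\lambda_*.
\end{array}
\ee
Every minimizer of \eqref{red} yields a minimizer of \eqref{kant}, namely the SAE state $\sum_\nu\alpha^{(\nu)}S\delta_{x^{(\nu)}}$ with $\lambda_{x^{(\nu)}}=\lambda^{(\nu)}$.
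\end{theorem}

\noindent
{\bf Proof.} a) The minimizer from Lemma \ref{L:key} is an SAE state. If $c_N$ is symmetric and $\gamma'\mapsto\lambda_*$, then $S\gamma'$ is admissible and $C[S\gamma']=C[\gamma']$, so $\gamma'$ cannot do better.

b) The stated correspondence maps the competitors in \eqref{red} onto the SAE states, and preserves the cost by Lemma \ref{L:dirac} b). Thus \eqref{red} is problem \eqref{kant} restricted to SAE states, and both claims follow from a). \qed

\medskip
We remark that a step of Carath\'eodory type must be present in any proof. Let $P\subset\calPoneN(X)$, and let $c_N(x)$ be $0$ if $\lambda_x\in P$ and $1$ otherwise. For $\lambda_*$ in the convex hull of $P$ the minimum cost is $0$, so part a) writes $\lambda_*$ as a convex combination of at most $\ell$ points of $P$. As $N$ is arbitrary, this is Carath\'eodory's theorem for finite sets of rational points in the $(\ell-1)$-dimensional simplex.

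\section{Comparison with Monge states} \label{sec:Monge}
An SAE state is described by $N$ maps and $\ell$ weights, that is, by $\ell\cdot(N+1)$ unknowns. A Monge state needs only $\ell\cdot(N-1)$, because its first map is the identity and its weights are prescribed. The independence in Lemma \ref{L:key} closes this gap.

\begin{corollary}[$N-1$ maps suffice] \label{C:maps}
Problem \eqref{kant} has a minimizer \eqref{SAE} in which $T_1=id$ and the weights are the unique solution of the linear system \eqref{SAEconstraint}. This minimizer is thus determined by $T_2,...,T_N$ and $\lambda_*$.
\end{corollary}

\noindent
{\bf Proof.} Start from the minimizer of Lemma \ref{L:key}. Complete the vectors $\lambda^{(\nu)}=\lambda_{x^{(\nu)}}$ to a basis of $\R^\ell$ by unit vectors $\lambda_{(a_i,...,a_i)}$, and give the new configurations weight zero. The matrix $(\lambda^{(\nu)}_i)_{i,\nu=1}^\ell$ is now invertible, so \eqref{SAEconstraint} determines the weights. Moreover some term in the Leibniz expansion of its determinant is nonzero. After relabelling the configurations we therefore have $\lambda^{(\nu)}_\nu>0$ for all $\nu$, i.e. $a_\nu$ is an entry of $x^{(\nu)}$. Moving this entry to the first place changes neither $S\delta_{x^{(\nu)}}$ nor $\lambda^{(\nu)}$, and gives $T_1(a_\nu)=a_\nu$. \qed

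\medskip
Regarding the weights as a measure $\alpha$ on $X$ and writing $\sharp$ for the push-forward, this minimizer is
$$
   \gamma=S\,(id,T_2,...,T_N)_\sharp\,\alpha, \quad\mbox{where}\quad \alpha+(T_2)_\sharp\alpha+\cdots+(T_N)_\sharp\alpha=N\lambda_*.
$$
The Monge ansatz requires each of the $N$ summands to equal $\lambda_*$. Imposing only their sum is enough to reach the Kantorovich optimum for every cost.

\begin{small}
\begin{thebibliography}{FSV21}

\bibitem[BDG12]{BDG12} G. Buttazzo, L. De Pascale, P. Gori-Giorgi, Optimal-transport formulation of electronic density-functional theory, {\it Phys. Rev. A} 85 (2012), 062502.

\bibitem[CFK13]{CFK13} C. Cotar, G. Friesecke, C. Kl\"uppelberg, Density functional theory and optimal transportation with Coulomb cost, {\it Comm. Pure Appl. Math.} 66 (2013), 548--599.

\bibitem[Do64]{Do64} R. G. Douglas, On extremal measures and subspace density, {\it Michigan Math. J.} 11 (1964).

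\bibitem[FP22]{FP22} G. Friesecke, M. Penka, The GenCol algorithm for high-dimensional optimal transport: general formulation and application to barycenters and Wasserstein splines, arXiv:2209.09081.

\bibitem[Fr18]{Fr18} G. Friesecke, A simple counterexample to the Monge ansatz in multi-marginal optimal transport, convex geometry of the set of Kantorovich plans, and the Frenkel-Kontorova model, arXiv:1808.04318.

\bibitem[FSV21]{FSV21} G. Friesecke, A. S. Schulz, D. V\"ogler, Genetic column generation: Fast computation of high-dimensional multi-marginal optimal transport problems, arXiv:2103.12624.

\bibitem[FV18]{FV18} G. Friesecke, D. V\"ogler, Breaking the curse of dimension in multi-marginal Kantorovich optimal transport on finite state spaces, {\it SIAM J. Math. Anal.} 50 (2018), 3996--4019. Numbering refers to arXiv:1801.00341.

\bibitem[Li65]{Li65} J. Lindenstrauss, A remark on extreme doubly stochastic measures, {\it Amer. Math. Monthly} 72 (1965), 379--382.

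\bibitem[MG07]{MG07} J. Matou\v{s}ek, B. G\"artner, {\it Understanding and Using Linear Programming}, Springer, 2007.

\bibitem[Vo19]{Vo19} D. V\"ogler, Geometry of Kantorovich polytopes and support of optimizers for repulsive multi-marginal optimal transport on finite state spaces, arXiv:1901.04568.

\end{thebibliography}
\end{small}

\end{document}
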